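# ON CONVEX FOLIATIONS IN $\mathrm{PSL}_d(\mathbb R)$-TEICHMÜLLER THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invariant foliations by properly convex domains of the domains of discontinuity that balanced ideals associate to $\mathrm{PSL}_d(\mathbb R)$-Hitchin representations. The classification covers every $d$, every flag manifold and every leaf dimension, and it allows finitely many leaves through each point. There is a short list of examples for $d=3,4$, and there are none for $d\ge5$. This extends Nolte's Exactly Two Theorem from $\mathbb{RP}^3$ to all ranks. The obstruction in higher rank is the Euler class of the surface.

Let $\Gamma$ be the fundamental group of a closed oriented hyperbolic surface $S$. Guichard and Wienhard [7] characterized $\mathrm{PSL}_4(\mathbb R)$-Hitchin representations of $\Gamma$ by projective structures that carry foliations with properly convex leaves. Nolte [12] showed that these foliations leave almost no choice. The domain of discontinuity in $\mathbb{RP}^3$ has two components $\Omega^1$ and $\Omega^2$. He proved that $\Omega^1$ has exactly two invariant foliations by segments, $\mathcal G_{\rm pcf}$ and $\mathcal G_{\rm tcf}$, and just one foliation $\mathcal F_{\rm pcf}$ by convex plane domains. The component $\Omega^2$ has two three-valued analogues, $\mathcal G_{\rm ctaf}$ and $\mathcal G_{\rm ctrf}$.

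Nolte suggested that such finiteness should hold in every rank and every flag manifold. We prove this for properly convex leaves by listing all the foliations.

Our domains are those of Kapovich-Leeb-Porti. A balanced ideal $I$ for a flag manifold $X$ determines disjoint unions of Schubert varieties $K_x\subset X$, indexed by the points $x$ of the Gromov boundary $\partial\Gamma$. The complement $\Omega_I$ of their union is a cocompact domain of discontinuity. For $d\geq 5$ a Hitchin representation has no other cocompact domains in $X$ [15, Thm. 1.2]. A *multi-foliation* has a fixed finite number of leaves through each point, and every multi-foliation is a finite union of *indecomposable* ones. Definitions are in §2.

**Theorem A** (Classification in All Ranks). *Let $\rho:\Gamma\to\mathrm{PSL}_d(\mathbb R)$ be Hitchin with $d\ge3$. Let $I$ be a balanced ideal for a flag manifold $X$, and let $\Omega$ be a component of $\Omega_I$. Let $\mathcal F$ be an indecomposable $\rho(\Gamma)$-invariant multi-foliation of $\Omega$ by properly embedded convex domains in $m$-dimensional projective subspaces of $X$, with $m\ge1$. If $m=1$, assume that the leaves are properly convex, or else that $X$ is $\mathbb{RP}^3$ or its dual. Then, up to duality, one of the following holds.*

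1. *$d=3$ and $X$ is the manifold of point-line flags $(p,L)$. With $\mathcal C\subset\mathbb{RP}^2$ the invariant convex domain, $\Omega$ is $\{p\in\mathcal C\}$ or $\{p\notin\overline{\mathcal C},\ L\cap\mathcal C\neq\emptyset\}$. The leaves are the level sets of $L$.*
2. *$d=4$, $X=\mathbb{RP}^3$, $\Omega=\Omega^1$, and $\mathcal F$ is $\mathcal F_{\rm pcf}$, $\mathcal G_{\rm pcf}$ or $\mathcal G_{\rm tcf}$.*
3. *$d=4$, $X=\mathbb{RP}^3$, $\Omega=\Omega^2$, and $\mathcal F$ is $\mathcal G_{\rm ctaf}$ or $\mathcal G_{\rm ctrf}$.*

*In particular, no such $\mathcal F$ exists for $d\ge5$.*

The classification of invariant foliations in [12, Thm. A] is the case where $X=\mathbb{RP}^3$, $\Omega=\Omega^1$, and one leaf passes through each point.

Segments do not disappear for lack of room. In $\mathbb{RP}^{2n-1}$ the lines joining two of the sets $K_x$ form a $2n$-dimensional family, and a foliation needs only $2n-2$ parameters. The obstruction is topological, and it does not require the leaves to be straight.

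**Theorem B** (No Flows with Distinct Ends). *Let $\rho:\Gamma\to\mathrm{PSL}_d(\mathbb R)$ be Borel Anosov with $d\geq5$, and let $I$ be a balanced ideal for $X$. Let $Z\to\Omega_I$ be a finite covering to which the action of $\Gamma$ lifts. Then there is no $\Gamma$-equivariant flow on $Z$ each of whose orbits runs from some $K_x$ to some $K_y$ with $y\neq x$.*

Properly convex leaves of higher dimension are excluded one at a time, without any invariance hypothesis.

**Proposition C** (No Convex Sections). *If $\rho$ is Hitchin and $d\ge5$, then $\Omega_I$ contains no properly embedded properly convex domain of dimension at least $2$.*

**1.0.1. Projective Structures.** A $\mathrm{PSL}_{2n}(\mathbb R)$-Hitchin representation has a cocompact domain of discontinuity in $\mathbb{RP}^{2n-1}$ [8]. The quotient $M_\rho$ is a closed projective manifold. The description of [7] cannot be carried over to it:

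**Corollary D.** *Let $n\ge3$. No finite cover of $M_\rho$ has a foliation of positive dimension whose leaves, lifted to the universal cover, develop homeomorphically onto properly convex domains in projective subspaces.*

**1.1. Remarks and Further Results.** Finite-index subgroups of $\Gamma$ are closed surface groups with the same limit curve. So invariance under such a subgroup suffices in Thm. A, and the theorem also classifies decomposable multi-foliations. For example, the invariant multi-foliations of $\Omega^2$ by segments are $\mathcal G_{\rm ctaf}$, $\mathcal G_{\rm ctrf}$ and their union. As in [12], the uniqueness of $\mathcal F_{\rm pcf}$ needs no invariance (Lemma 5.3).

One borderline case remains open. In $\mathbb{RP}^3$ we allow once-punctured lines as leaves, as Nolte does. In other flag manifolds with $d\ge 4$, we show only that an invariant foliation by segments must have a once-punctured leaf. We do not know whether such foliations exist.

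**1.2. Context and Related Work.** The closest work is [12], which treats foliations and trifoliations in $\mathbb{RP}^3$. Nolte and Riestenberg [13] develop a foliated theory in the flag manifold of $\mathbb R^3$. We know of no earlier classification for $d\geq5$.

Our treatment of $\mathbb{RP}^3$ takes two ideas from [12]. One is to produce standard leaves as limits along conical sequences. The other is to use the fact that closed totally disconnected sets do not separate the plane. Step 3 of §5.3 is new, and replaces the detailed study of cusps made there.

Lower bounds for the codimension of $K_x$ are due to Dumas-Sanders [4] and Stecker [15], who also proved that $\Omega_I$ is connected for $d\ge5$. We need the equality cases of Stecker's bound. For $X=\mathbb{RP}^{2n-1}$, the topology of $M_\rho$ was determined by Alessandrini-Davalo-Li [1]. Our continuity lemma for ends is modelled on the theory of quasigeodesic flows of Fenley-Mosher [5] and Calegari [3].

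**1.3. Outline, Sketch of Central Proof.** Background is in §2. In §3 we describe how $\Omega_I$ meets projective subspaces and compute its first homology. Thm. B is proved in §4, the case of $\mathbb{RP}^3$ in §5, and the remaining cases in §6. A lemma on permutations is deferred to the appendix.

The argument for segments runs as follows. The two endpoints of a properly convex leaf lie in different sets $K_x$. These endpoints may jump as the leaf varies, but cocompactness forces the *index* $x\in\partial\Gamma$ to vary continuously. So a finite cover of $\Omega$ maps equivariantly to $\partial\Gamma$, and the Euler class of $S$ vanishes rationally on $\Omega/\rho(\Gamma)$. This requires $H^1(\Omega;\mathbb Q)\ne0$. For $d\ge7$ that group vanishes because the complement of $\Omega$ has codimension at least $3$. For $d=5,6$ there may be a piece of codimension $2$, but it is not coorientable, and the group vanishes again.

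## 2. Notations & Reminders

**2.1. The Gromov Boundary.** We identify $\partial\Gamma$ with $\partial\mathbb H^2$ and write $\partial\Gamma^{(2)}$ for the set of ordered pairs of distinct points. Any sequence of distinct elements of $\Gamma$ has a subsequence that converges to a point $b$, locally uniformly off a point $x$. We then write $\gamma_n\to b$ and $\gamma_n^{-1}\to x$. The action on distinct triples is proper and cocompact.

A *conical sequence at $x$ with limit* $(a,b)\in\partial\Gamma^{(2)}$ is a sequence with $\gamma_nx\to a$ and $\gamma_nz\to b$ for all $z\ne x$. For such a sequence, $\gamma_n\to b$ and $\gamma_n^{-1}\to x$. Every point has a conical sequence.

Call $x$ *generic* if the limit $(a,b)$ can be chosen to have dense orbit in $\partial\Gamma^{(2)}$. The endpoint of a geodesic ray that is dense in $\mathrm T^1S$ is generic. Generic points form an invariant set, so they are dense in $\partial\Gamma$.

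**2.2. Hitchin Representations.** A Borel Anosov representation has a continuous equivariant limit map $\xi=(\xi^1,\dots,\xi^{d-1})$ from $\partial\Gamma$ to the full flags of $\mathbb R^d$, which sends distinct points to transverse flags. Hitchin representations are Borel Anosov, and their limit maps are hyperconvex Frenet curves [11]. We assume $\rho$ is Hitchin except in §2.3, §3.3 and §4, where Borel Anosov suffices.

For $(a,b)\in\partial\Gamma^{(2)}$ and $J\subset\{1,\dots,d\}$, put
$$L_i(a,b)=\xi^i(a)\cap\xi^{d+1-i}(b),\qquad L_J(a,b)=\bigoplus_{i\in J}L_i(a,b).$$
The following is a consequence of the positivity of $\xi$ [6]. It is contained in [2, Thm. 1.6].

**Lemma 2.1** (Total Transversality). *For distinct $a,b,c\in\partial\Gamma$ and any $J$, we have $L_J(a,b)\cap\xi^{d-|J|}(c)=0$.*

**2.3. Domains of Discontinuity.** A full flag $F$ has *position* $w\in S_d$ relative to a full flag $E$ if, in some basis,
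$$E^k=\langle e_1,\dots,e_k\rangle\quad\text{and}\quad F^k=\langle e_{w(1)},\dots,e_{w(k)}\rangle\quad\text{for all }k.$$
Let $\ell$ denote length and $w_0$ the longest element. The flags in position $w$ form a cell whose codimension is the *colength* $\ell(w_0)-\ell(w)$.

Let $X=X_\theta$ be the manifold of flags $(F^k)_{k\in\theta}$, where $\emptyset\neq\theta\subset\{1,\dots,d-1\}$. A *balanced ideal for $X$* is a lower set $I\subset S_d$ for the Bruhat order such that:

- $S_d=I\sqcup w_0I$;
- $I$ is invariant under right multiplication by the transposition $(j\ j{+}1)$ for each $j\notin\theta$.

Let $K_x\subset X$ consist of the flags whose refinements to full flags have position in $I$ relative to $\xi(x)$. Put $K=\bigcup_xK_x$ and $\Omega_I=X-K$.

**Theorem 2.2** (Kapovich-Leeb-Porti [10]; see also [8], [15, §3]).

1. *The sets $K_x$ are pairwise disjoint.*
2. *If $\gamma_n\to b$, $\gamma_n^{-1}\to x$ and $p_n\to p\notin K_x$, then $\rho(\gamma_n)p_n$ accumulates only on $K_b$.*
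3. *$\Gamma$ acts freely, properly discontinuously and cocompactly on $\Omega_I$.*

So $K$ is a compact fiber bundle $\pi:K\to\partial\Gamma$, and we call the $K_x$ its *fibers*. Let $\kappa$ be the least colength of an element of $I$. Each position in $I$ contributes to $K$ a bundle of cells over the circle. Hence the covering dimension of $K$ satisfies
$$\dim K\le\dim X-\kappa+1.\tag{2.1}$$

*Duality* replaces flags by their annihilators, $\rho$ by its contragredient, $\theta$ by $d-\theta$, and $I$ by $w_0Iw_0$. It preserves $\kappa$ and all of our hypotheses.

**2.4. Leaves and Multi-Foliations.** Fix $k\in\theta$ and subspaces $A\subset B$ with $\dim B/A=m+1$, where either $\dim A=k-1$ or $\dim B=k+1$. For $j\in\theta-\{k\}$, fix nested subspaces $F^j$, contained in $A$ if $j<k$ and containing $B$ if $j>k$. The flags with these entries and with $A\subset F^k\subset B$ form a copy of $\mathbb{RP}^m$ in $X$. We call it a *projective subspace of index $k$*. The set of $m$-dimensional projective subspaces of $X$ is compact.

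A *convex domain* in a projective subspace $P$ is a nonempty open set that is convex in an affine chart. It is *properly convex* if it is bounded in some such chart. It is *properly embedded* in $\Omega_I$ if it is a component of $P\cap\Omega_I$. A *segment* is a convex domain in a line, so a segment is either properly convex or a once-punctured line.

**Definition 2.3.** Let $\mathcal F$ be a set of properly embedded $m$-dimensional convex domains in a component $\Omega$ of $\Omega_I$. Put
$$Z(\mathcal F)=\{(p,P)\mid\text{the component of }P\cap\Omega\text{ through }p\text{ belongs to }\mathcal F\}.$$
We call $\mathcal F$ a *multi-foliation* if $Z(\mathcal F)\to\Omega$ is a finite covering, and *indecomposable* if $Z(\mathcal F)$ is also connected.

A topological foliation with such leaves is a multi-foliation of degree one, because $m+1$ points of a plaque determine its span. Our definition differs slightly from that of a $j$-foliation in [12], in that we require the leaves through a point to be distinct.

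The components of $Z(\mathcal F)$ split $\mathcal F$ into finitely many indecomposable multi-foliations. On each of them the index $k$ is constant. Finite coverings are proper, which gives the following property.

*Closedness: if $(p_n,P_n)\in Z(\mathcal F)$ converges to $(p,P)$ and $p\in\Omega_I$, then $(p,P)\in Z(\mathcal F)$.*

When $m=1$, a *transversal* is a small codimension-one disc in $Z(\mathcal F)$ that is transverse to the leaves. Its points lie on distinct lines, which vary continuously. By invariance of domain, short pieces of the leaves through it fill a product neighborhood.

**2.5. The Standard Examples in $\mathbb{RP}^3$.** Here $K_x=\mathbb P(\xi^2(x))$. The following facts are from [7] and [12, §3].

The components $\Omega^1$ and $\Omega^2$ consist of the points of $\Omega_I$ that lie on exactly one, respectively exactly three, of the planes $\xi^3(x)$. The set $\xi^3(x)\cap\Omega_I$ has two components. One is a properly convex domain $C_x\subset\Omega^1$, and the other is not convex. The $C_x$ are the leaves of $\mathcal F_{\rm pcf}$.

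For $i\le2<j$, the line $L_{ij}(a,b)$ meets $K$ only at $L_i(a,b)\in K_a$ and $L_j(a,b)\in K_b$. These points cut it into two *halves*:

| Line | Halves |
|---|---|
| $L_{14}(a,b)$ | two leaves of $\mathcal G_{\rm tcf}$, in $\Omega^1$ |
| $L_{23}(a,b)$ | two leaves of $\mathcal G_{\rm ctaf}$, in $\Omega^2$ |
| $L_{13}(a,b)=L_{24}(b,a)$ | a leaf of $\mathcal G_{\rm pcf}$ in $\Omega^1$ and a leaf of $\mathcal G_{\rm ctrf}$ in $\Omega^2$ |

These four families are indecomposable multi-foliations, of degree $1$ on $\Omega^1$ and degree $3$ on $\Omega^2$. In each family the leaves are parametrized continuously and equivariantly by $\partial\Gamma^{(2)}$, and the leaf with parameter $(a,b)$ joins $K_a$ to $K_b$.

## 3. The Shape of the Domains

**3.1. Conical Limits.** The *type* of a subspace $U\subset\mathbb R^d$ at $x$ is
$$J(U,x)=\{i\mid U\cap\xi^i(x)\ne U\cap\xi^{i-1}(x)\}.$$

**Lemma 3.1** (Conical Limits). *If $\gamma_n$ is conical at $x$ with limit $(a,b)$, then $\rho(\gamma_n)U\to L_{J(U,x)}(a,b)$.*

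*Proof.* Choose $y\ne x$, vectors $e_i$ spanning $L_i(x,y)$, and matrices $g_n$ representing $\rho(\gamma_n)$. Write $g_ne_i=t_{i,n}e_{i,n}$, where $e_{i,n}$ converges to a unit vector in $L_i(a,b)$.

Fix $z\neq x,y$, and let $v=\sum_{r\le i+1}v_re_r$ span $L_{i+1}(x,z)$. Since $v\in\xi^{d-i}(z)$, Lemma 2.1 gives $v_i\neq0$ and $v_{i+1}\ne0$. The line of $g_nv$ is $L_{i+1}(\gamma_nx,\gamma_nz)$, which tends to $L_{i+1}(a,b)$. Therefore $t_{i,n}/t_{i+1,n}\to0$.

The subspace $U$ has a basis of vectors $u_i\in e_i+\xi^{i-1}(x)$, for $i\in J(U,x)$. By the above, $g_nu_i/t_{i,n}$ has the same limit as $e_{i,n}$. ∎

The next lemma is the counterpart of a known property of smooth convex curves (cf. [14]).

**Lemma 3.2** (Finite Non-Transversality). *Any full flag is transverse to $\xi(x)$ for all but finitely many $x$.*

*Proof.* Otherwise there are an $r$-dimensional subspace $U$ and points $x_n\to x$, with $x_n\neq x$, such that $U\cap\xi^{d-r}(x_n)\ne0$. Fix $y\ne x$. By cocompactness on triples, after passing to a subsequence there are distinct $\gamma_n$ such that $\gamma_n(x,x_n,y)$ converges to a triple $(a,c,b)$ of distinct points.

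Pass to a further subsequence that converges locally uniformly off one point. That point is $x$, since $a\neq c$. So $\gamma_n$ is conical at $x$ with limit $(a,b)$. By Lemma 3.1, $L_{J(U,x)}(a,b)$ meets $\xi^{d-r}(c)$ nontrivially. This contradicts Lemma 2.1. ∎

**3.2. Intersections with Projective Subspaces.** Let $P\subset X$ be an $m$-dimensional projective subspace. Let $E$ be a full flag that contains $A$, $B$ and the fixed entries $F^j$ defining $P$.

**Lemma 3.3** (Linear Sections).

1. *Each $K_x\cap P$ is a projective subspace of $P$, possibly empty.*
2. *If $\xi(x)$ is transverse to $E$, then $K_x\cap P$ is empty or has codimension at least $\kappa$ in $P$.*
3. *There is a finite set $\Phi\subset\partial\Gamma$ such that $P\cap\pi^{-1}(\partial\Gamma-\Phi)$ is empty or is a manifold of dimension at most $m-\kappa+1$.*

*Proof.* By duality assume $\dim A=k-1$, so that $P=\mathbb P(B/A)$. Consider the full flags that agree with $E$ except strictly between $A$ and $B$. They form the flag manifold of $B/A$, and they project onto $P$.

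The flag $\xi(x)$ induces a full flag on $B/A$. The position of one of our flags relative to $\xi(x)$ is $wv$, where $w$ depends only on $x$, and $v\in S_{m+1}$ is the position relative to the induced flag. The map $v\mapsto wv$ preserves order, and $\ell(wv)=\ell(w)+\ell(v)$.

So $\{v\mid wv\in I\}$ is a lower set. By the right-invariance of $I$, membership in it depends only on $v(1)$. It is therefore $\{v(1)\le r\}$ for some $r\geq0$, and $K_x\cap P$ is the projectivization of the $r$-dimensional member of the induced flag. This proves (1).

If $\xi(x)$ is transverse to $E$, then the coset $wS_{m+1}$ contains $w_0$. If $r\ge1$, its longest element with $v(1)=r$ lies in $I$ and has colength $m+1-r$. So $m+1-r\ge\kappa$, which is (2).

By Lemma 3.2, this transversality holds off a finite set $\Phi$. Off $\Phi$, the number $r$ is constant and the induced flag varies continuously. This gives (3). ∎

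By (1), a properly embedded segment cannot have two distinct endpoints in the same fiber. So *a properly embedded properly convex segment joins two different fibers.*

**Lemma 3.4.** *Let $\kappa\ge3$ and $m\ge2$. Let $W$ be a connected manifold of dimension at least $m-1$. Then every continuous locally injective map $f:W\to K\cap P$ has image in one fiber.*

*Proof.* The open set on which $\pi\circ f\notin\Phi$ maps locally injectively to a manifold of dimension at most $m-2$, so it is empty. Thus $\pi\circ f$ is continuous with finite image. ∎

**Proposition 3.5** (Convex Sections). *Let $\kappa\geq3$ and $m\ge2$, and suppose that a component $C$ of $P\cap\Omega_I$ is convex. Then $P$ meets exactly one fiber, it does so in a hyperplane, and $C$ is the complement of that hyperplane.*

*Proof.* Lift $C$ to a convex open subset of a hemisphere in the double cover of $P$. The boundary of the lift is an $(m-1)$-sphere, and it maps locally injectively onto $\partial C\subset K$. By Lemma 3.4, $\partial C$ lies in a single subspace $H=K_x\cap P$.

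Then $C$ is open and closed in the connected set $P-H$, so $C=P-H$. Since $C$ lies in an affine chart, $H$ is a hyperplane. ∎

**3.3. First Homology.** The following lemma is proved in the appendix. Its first assertion is due to Stecker [15].

**Lemma 3.6** (Smallest Codimension). *Let $d\ge4$. Then $\kappa\ge d/2$. Suppose $(d,\kappa)$ is $(4,2)$, $(5,3)$ or $(6,3)$, and put $I_1=\{w\mid w(1)\le d-\kappa\}$. Then, up to duality, $1\in\theta$, $I\supset I_1$, and all elements of $I-I_1$ have colength greater than $\kappa$. If moreover $d=4$, then $I=I_1$.*

**Proposition 3.7** (Homology Vanishing). *If $\kappa\ge3$, then $\Omega_I$ is connected. If $d\geq5$, then $\Omega_I$ is connected and $H_1(\Omega_I;\mathbb Q)=0$.*

*Proof.* All coefficients are rational. The preimage of $\Omega_I$ in the full flag manifold fibers over $\Omega_I$ with connected fibers. So we may assume that $X$ is the full flag manifold. Full flag manifolds of $\mathbb R^r$ have finite fundamental group for $r\geq3$.

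Let $Y$ be an $N$-manifold and $T\subset Y$ a closed subset. Duality gives
$$H_i(Y,Y-T)\cong H_c^{N-i}(T;\mathcal O_Y),$$
where $\mathcal O_Y$ is the orientation system. Hence removing $T$ does not change $H_0$ if $\dim T\le N-2$, and does not change $H_1$ if $\dim T\le N-3$. By (2.1), $\Omega_I$ is connected when $\kappa\ge3$, and $H_1(\Omega_I)=0$ when $\kappa\ge4$.

By Lemma 3.6, it remains to treat $d\in\{5,6\}$ with $\kappa=3$, and we may assume the conclusion of that lemma. Put
$$K^1=\bigsqcup_x\mathbb P(\xi^{d-3}(x))\subset\mathbb{RP}^{d-1},\qquad U=\mathbb{RP}^{d-1}-K^1,$$
and let $\widehat U$ be the preimage of $U$ in $X$. Then $\Omega_I$ is obtained from $\widehat U$ by removing a closed set of codimension at least $3$. The fibers of $\widehat U\to U$ are connected and have finite fundamental group. So $H_1(\Omega_I)\cong H_1(\widehat U)\cong H_1(U)$.

The set $K^1$ is an $\mathbb{RP}^{d-4}$-bundle over the circle, so it is a closed connected manifold of dimension $d-3$. Along a projective line in one of its fibers, the orientation system of $K^1$ has monodromy $(-1)^{d-3}$. That of $\mathbb{RP}^{d-1}$ has monodromy $(-1)^d$. The two systems are therefore not isomorphic on $K^1$, and
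$$H_2(\mathbb{RP}^{d-1},U)\cong H^{d-3}(K^1;\mathcal O_{\mathbb{RP}^{d-1}})=0.$$
Thus $H_1(U)$ injects into $H_1(\mathbb{RP}^{d-1})=0$. ∎

## 4. The Euler Class Obstruction

Let $\Omega$ be an invariant component of $\Omega_I$, and let $Z\to\Omega$ be a finite covering to which the action of $\Gamma$ lifts. A classifying map $\Omega/\Gamma\to S$ gives a continuous equivariant map $\Omega\to\mathbb H^2$. Let $h:Z\to\mathbb H^2$ be its composition with the covering.

Let $\varphi_t$ be a flow on $Z$ that commutes with $\Gamma$. We say it has *distinct ends* if each $v\in Z$ has points $e^+(v)\ne e^-(v)$ in $\partial\Gamma$ such that the projection of $\varphi_tv$ to $X$ accumulates only on $K_{e^\pm(v)}$ as $t\to\pm\infty$. This is the condition in Thm. B.

An invariant multi-foliation $\mathcal G$ by properly convex segments gives such a flow. Let $Z$ be the double cover of $Z(\mathcal G)$ that records an orientation of the leaf. Move along the leaves at unit speed for an invariant Riemannian metric on $\Omega$. The metric is complete, so each orbit tends to the two endpoints of its leaf. These lie in different fibers by §3.2.

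**4.1. Continuity of Ends.**

**Lemma 4.1.** *If the projections of $v_n\in Z$ accumulate only on $K_x$, then $h(v_n)\to x$.*

*Proof.* Write $v_n=\gamma_nv_n'$ with $v_n'$ in a compact set. Then $\gamma_n$ leaves every finite set. Consider any subsequence along which $\gamma_n\to b$, and along which $\gamma_n^{-1}$ and $v_n'$ converge. By Thm. 2.2(1)-(2), $b=x$. So $h(v_n)=\gamma_nh(v'_n)\to x$ along this subsequence. ∎

**Lemma 4.2** (Continuity of Ends). *If $\varphi$ has distinct ends, then $e^\pm:Z\to\partial\Gamma$ are continuous.*

*Proof.* We first find $R$ such that the $h$-image of every compact orbit arc lies within $R$ of the geodesic segment joining its endpoints.

Suppose there is no such $R$. Then there are arcs $\{\varphi_tv_n\mid s_n\le t\le t_n\}$, with $s_n\le0\le t_n$ and associated geodesic segments $\sigma_n$, such that the distance from $h(\varphi_tv_n)$ to $\sigma_n$ is maximal at $t=0$, and this maximum $R_n$ tends to $\infty$. After applying elements of $\Gamma$ and passing to a subsequence, $v_n\to v$.

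The segments $\sigma_n$ leave every compact set. Hence $s_n\to-\infty$ and $t_n\to\infty$, and we may assume that $\sigma_n$ shrinks to a single point $x\in\partial\mathbb H^2$. Fix $t$, and let $q_n\in\sigma_n$ be the point closest to $h(\varphi_tv_n)$. For large $n$,
$$\operatorname{dist}(h(\varphi_tv_n),q_n)\le R_n\le\operatorname{dist}(h(v_n),q_n).$$
Since $q_n\to x$, a Busemann function $\beta_x$ at $x$ satisfies $\beta_x(h(\varphi_tv))\le\beta_x(h(v))$. So $h$ maps the whole orbit of $v$ into a horoball centered at $x$. Lemma 4.1 gives $e^+(v)=x=e^-(v)$, a contradiction.

Now let $v_n\to v$ with $e^+(v_n)\to x$, and fix $t\ge0$. Apply the bound $R$ to longer and longer forward arcs from $v_n$. This shows that $h(\varphi_tv_n)$ is within $R$ of the ray from $h(v_n)$ to $e^+(v_n)$. So $h(\varphi_tv)$ is within $R$ of the ray from $h(v)$ to $x$. Letting $t\to\infty$ gives $e^+(v)=x$. The argument for $e^-$ is the same. ∎

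**4.2. Proof of Thm. B.** Suppose that a flow with distinct ends exists. By Lemma 4.2,
$$(h,e^+):Z\to\mathbb H^2\times\partial\mathbb H^2=\mathrm T^1\mathbb H^2$$
is continuous and equivariant. So the pullback of $\mathrm T^1S$ to $Z/\Gamma$ has a section. The Euler class $\mathrm{eu}\in H^2(S;\mathbb Q)$ therefore pulls back to zero on $Z/\Gamma$. Finite coverings induce injections on rational cohomology, so $\mathrm{eu}$ already pulls back to zero on $\Omega_I/\Gamma$.

Since $\Omega_I$ is connected, the spectral sequence of the covering $\Omega_I\to\Omega_I/\Gamma$ gives an exact sequence
$$H^1(\Omega_I;\mathbb Q)^\Gamma\to H^2(S;\mathbb Q)\to H^2(\Omega_I/\Gamma;\mathbb Q).$$
The first term vanishes by Prop. 3.7. So $\mathrm{eu}=0$, which contradicts $\chi(S)\ne0$. ∎

## 5. Foliation Rigidity in $\mathbb{RP}^3$

In this section $X=\mathbb{RP}^3$, and once-punctured lines are allowed as leaves.

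**Theorem 5.1.** *Let $\alpha\in\{1,2\}$, and let $\mathcal G$ be an indecomposable invariant multi-foliation of $\Omega^\alpha$ by segments. Then $\mathcal G$ is $\mathcal G_{\rm pcf}$, $\mathcal G_{\rm tcf}$, $\mathcal G_{\rm ctaf}$ or $\mathcal G_{\rm ctrf}$.*

**5.1. Sides and Limit Leaves.** By Lemma 3.2, a line that is not a fiber meets $K$ in a finite set. If such a line $L$ meets $K_x$, then its type at $x$ is a pair $(i,j)$ with $i\le2<j$. Here $i=1$ exactly when $\xi^1(x)\subset L$, and $j=3$ exactly when $L\subset\xi^3(x)$.

We call $x$ an *end* of a leaf if the leaf has an endpoint in $K_x$. The type of the end is the type at $x$ of the line containing the leaf. Part (2) below is a uniform version of the leaf inclusions in [12, §5].

**Lemma 5.2** (Sides). *Let $L$ meet $K_x$ in a single point $p$, with type $(i,j)$.*

1. *The two sides of $p$ in $L$ both lie in $\Omega^1$ for type $(1,4)$, and both lie in $\Omega^2$ for type $(2,3)$. They lie in different components for types $(1,3)$ and $(2,4)$.*
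2. *Suppose $p$ is an endpoint of a leaf of $\mathcal G$ in $L$, and $(a,b)$ is the limit of a conical sequence at $x$. Then a half of $L_{ij}(a,b)$ is a leaf of $\mathcal G$.*

*Proof.* Let $\gamma_n$ be conical at $x$ with limit $(a,b)$. Let $[p,q]\subset L$ be an arc that meets $K$ only at $p$. The types of $p$ and $q$ at $x$ are $\{i\}$ and $\{j\}$. By Lemma 3.1, the images of $L$, $p$ and $q$ converge to $L_{ij}(a,b)$, $L_i(a,b)$ and $L_j(a,b)$.

So along a subsequence, $\rho(\gamma_n)[p,q]$ converges to the closure of a half. Arcs on opposite sides of $p$ give opposite halves. Since $\Omega^1$ and $\Omega^2$ are invariant, (1) follows from the table in §2.5. Closedness gives (2). ∎

**5.2. Convex Plane Sections.** For $\Omega^1$ the next lemma is in [12, §4.7]. We give a short proof that covers both components.

**Lemma 5.3.** *Every properly embedded convex domain $C\subset\Omega_I$ of dimension at least $2$ is one of the $C_x$.*

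*Proof.* Neither $\Omega^1$ nor $\Omega^2$ is convex, since they meet $L_{14}$ and $L_{23}$, respectively, in disconnected sets. So $C$ lies in a plane $P$. If $P$ is some $\xi^3(x)$, we are done by §2.5. Suppose it is not.

If $\partial C$ lay in one fiber $K_x$, then $C$ would equal $P-K_x$. This is impossible, because $P$ meets every fiber. A convex plane domain that is not properly convex is bounded by one line or by two intersecting lines. Every line contained in $K$ is a fiber, so $C$ must be properly convex. The sets $\partial C\cap K_x$ are then convex. So $\pi|_{\partial C}$ is a nonconstant map of circles with connected point preimages, and hence it is onto.

For all but finitely many $x$ we have $\xi^1(x)\notin P$. For such $x$, the set $K_x\cap P$ is a single point $q\in\partial C$. The same holds for nearby $x$, so $K\cap P$ agrees with $\partial C$ near $q$. Therefore the points of $P-\overline C$ near $q$ all lie in one component of $\Omega_I$.

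Every line of $P$ through $q$ has type $(2,4)$ at $x$, except for $P\cap\xi^3(x)$, which has type $(2,3)$. By Lemma 5.2(1), lines of both types cannot enter $C$. Infinitely many lines through $q$ enter $C$, so $P\cap\xi^3(x)$ misses $C$.

By continuity, $\xi^3(x)$ misses $C$ for every $x$. But each point of $\Omega_I$ lies on some $\xi^3(x)$, a contradiction. ∎

**5.3. Proof of Thm. 5.1.** Let $\mathcal E\subset\partial\Gamma$ be the set of all ends of leaves of $\mathcal G$.

**Case 1** (A Generic End). *$\mathcal E$ contains a generic point.*

By Lemma 5.2(2), $\mathcal G$ shares a leaf with one of the four standard families $\mathcal G_0$, and the parameter of this leaf has dense orbit in $\partial\Gamma^{(2)}$. Invariance and closedness give $\mathcal G_0\subset\mathcal G$. Then $Z(\mathcal G_0)$ is a subcovering of the connected covering $Z(\mathcal G)$, so $\mathcal G=\mathcal G_0$.

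**Case 2** (No Generic End). *$\mathcal E$ contains no generic point.*

Then $\mathcal E$ is totally disconnected. We show that this is impossible. We will use the classical fact that a closed totally disconnected subset of an open disc does not separate it [9, Ch. IV].

Call a line $L$ *special at $z$* if $\xi^1(z)\subset L$ in the case $\alpha=1$, or if $L\subset\xi^3(z)$ in the case $\alpha=2$. By Lemma 5.2(1), every end of a leaf is either special or of type $(2,4)$, and not both. We record two facts.

(a) *There is a continuous $\partial\Gamma$-valued function $\zeta_x$, defined on the lines that meet $K_x$ in one point, such that $\zeta_x(L)=z$ whenever $L$ is special at $z\ne x$.*

Indeed, $z\mapsto\xi^3(z)\cap\xi^2(x)$ extends to a homeomorphism $\partial\Gamma\to K_x$ [12, Lemma 3.1]. Dually, $z\mapsto\xi^1(z)\oplus\xi^2(x)$ extends to a homeomorphism onto the pencil of planes containing $K_x$. For $\alpha=2$, apply the inverse of the first map to $L\cap K_x$. For $\alpha=1$, apply the inverse of the second to $L+\xi^2(x)$.

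(b) *For distinct $x,y,z$, the lines that are special at $z$ and meet $K_x$ form a pencil. Exactly one of them meets $K_y$.*

This follows from the transversality of $\xi(x)$, $\xi(y)$ and $\xi(z)$ in pairs.

**Step 1** (Stability). *If a leaf has an end of type $(2,4)$ at $x$, then so does every leaf through a small transversal to it.*

At the endpoint $p\in K_x$, the line passes from $\Omega^\alpha$ into the other component. Nearby lines do the same near $p$. So the corresponding endpoints of nearby leaves tend to $p$ as those leaves tend to the given one.

Type $(2,4)$ is an open condition, so these nearby ends also have type $(2,4)$, and the same reasoning applies at each of them. The end is thus a continuous map from the transversal to $\mathcal E$. It is therefore constant.

**Step 2** (A Second End). *If some leaf has an end of type $(2,4)$, then some leaf has two such ends.*

Take $x$ and a transversal $D$ as in Step 1. By Lemma 5.2(1), no leaf through $D$ is once-punctured. So each has a second end, different from $x$.

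Suppose all these second ends are special. By (a), they define a continuous map $D\to\mathcal E$, which is constant. By (b), the $2$-disc $D$ then injects continuously into a pencil, which is impossible.

**Step 3** (Frontier Argument). *No leaf has two ends of type $(2,4)$.*

Suppose a leaf has such ends $x\ne y$. The lines that meet both $K_x$ and $K_y$ form the torus $K_x\times K_y$. Those that are special at neither $x$ nor $y$ form a product $\mathcal A\cong\mathbb R^2$ of two once-punctured lines. Let $\mathcal R\subset\mathcal A$ be the nonempty set of lines that contain a leaf with ends $x$ and $y$.

By Step 1 and invariance of domain, $\mathcal R$ is open. It is not dense. Indeed, $\mathcal A$ contains $L_{23}(x,y)$ if $\alpha=1$, and $L_{14}(x,y)$ if $\alpha=2$. Both halves of this line lie in the component other than $\Omega^\alpha$, so no nearby line belongs to $\mathcal R$. Hence the frontier $\partial\mathcal R$ separates $\mathcal A$.

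Let $L\in\partial\mathcal R$. A limit of leaves gives an arc $\sigma\subset L$ from $K_x$ to $K_y$. By closedness, every component of $\sigma\cap\Omega_I$ is a leaf. Since $L\notin\mathcal R$, some interior point of $\sigma$ lies in a fiber $K_z$, and $z\neq x,y$.

Both sides of this point are leaves. So $z\in\mathcal E$, and $L$ is special at $z$ by Lemma 5.2(1). By (a) and (b), $\zeta_x$ is a continuous injection of $\partial\mathcal R$ into $\mathcal E$. Thus $\partial\mathcal R$ is closed and totally disconnected, and it cannot separate $\mathcal A$. This contradiction proves the step.

**Step 4** (Conclusion). By Steps 2 and 3, no end has type $(2,4)$. No end has type $(1,3)$ either, since Lemma 5.2(2) would then give a leaf in $L_{13}(a,b)=L_{24}(b,a)$. So all ends have type $(1,4)$ if $\alpha=1$, and type $(2,3)$ if $\alpha=2$.

A leaf with ends $x\ne y$ therefore lies on the line $\Lambda(x,y)$, defined as $\xi^1(x)\oplus\xi^1(y)$ if $\alpha=1$ and as $\xi^3(x)\cap\xi^3(y)$ if $\alpha=2$. Set $\Lambda(x,x)=\xi^2(x)$. By the Frenet property of $\xi$ and its dual, $\Lambda$ embeds the compact space of unordered pairs into the space of lines.

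Let $Y\subset Z(\mathcal G)$ be the closed set of pairs $(p,L)$ with $L$ in the image of $\Lambda$. Its intersection with a transversal embeds in the space of unordered pairs from $\mathcal E$, and so is totally disconnected. Hence the complement of $Y$ is dense and connected in each product neighborhood. It follows that $Z(\mathcal G)-Y$ is nonempty and connected.

Every leaf outside $Y$ is once-punctured, so its line meets $K$ in one point. This point varies continuously, because $K$ is compact. The unique end is thus a continuous equivariant map $Z(\mathcal G)-Y\to\mathcal E$, and it must be constant. Then $\Gamma$ fixes a point of $\partial\Gamma$, which is false. ∎

## 6. Deduction of the Classification

*Proof of Prop. C.* Lemma 3.6 gives $\kappa\ge3$. By Prop. 3.5, a properly embedded convex domain of dimension at least $2$ is a whole affine space, so it is not properly convex. ∎

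*Proof of Thm. A.* Let $k$ be the index of the leaves. Neither $\mathbb{RP}^2$, its dual, nor $\mathrm{Gr}_2(\mathbb R^4)$ has a balanced ideal, because in each of them $w_0$ fixes a relative position.

**Case 1.** *$d=3$.*

Here $X$ is the full flag manifold. The only balanced ideal consists of the elements of length at most $1$. So $K$ is the set of flags $(p,L)$ with $p\in\partial\mathcal C$ or with $L$ tangent to $\mathcal C$. The components of $\Omega_I$ are
$$\{p\in\mathcal C\},\qquad\{p\notin\overline{\mathcal C},\ L\cap\mathcal C\ne\emptyset\},\qquad\{L\cap\overline{\mathcal C}=\emptyset\}.$$
The only projective subspaces are the level sets of $L$ and of $p$. By duality, we may take the leaves to lie in level sets of $L$. These meet the first two components in properly convex segments, and the third in whole lines. This is (1).

**Case 2.** *$d\geq4$, $\kappa\ge3$ and $m\ge2$.*

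By Prop. 3.5, a leaf has the form $C=P-K_x$, where $P$ meets $K_x$. Take a conical sequence $\gamma_n$ at $x$, with limit $(a,b)$, such that $\rho(\gamma_n)P$ converges to a projective subspace $P_\infty$. Then $P_\infty$ meets $K_a$. It also meets $K_b$, by Thm. 2.2(2) applied to a point of $C$.

By Lemma 3.4, $P_\infty$ is not contained in $K$. Any point of $P_\infty\cap\Omega_I$ is a limit of points of the leaves $\rho(\gamma_n)C$. So $P_\infty$ contains a leaf, by closedness. By Prop. 3.5 it meets only one fiber, a contradiction.

**Case 3.** *$d\geq5$ and $m=1$.*

The flow constructed at the start of §4 contradicts Thm. B. Since $\kappa\ge3$ whenever $d\geq5$, Cases 2 and 3 together settle all $d\ge5$.

**Case 4.** *$d=4$ and $\kappa=2$.*

By Lemma 3.6 we may assume that $1\in\theta$ and that $\Omega$ is the preimage of some $\Omega^\alpha$ under $X\to\mathbb{RP}^3$. A projective subspace of index other than $1$ lies entirely in $\Omega_I$ or entirely in $K$. So $k=1$.

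If $\theta=\{1\}$, then Thm. 5.1 and Lemma 5.3 give (2) or (3). Otherwise, fix $p\in\Omega^\alpha$ and consider the leaves through the flags with $F^1=p$.

Suppose $\theta=\{1,3\}$. If $m=2$, then every plane through $p$ contains a properly embedded convex domain through $p$. This contradicts Lemma 5.3. If $m=1$, pull back the covering $Z(\mathcal F)$ to the sphere $S^2$ of oriented planes through $p$. The pullback has a section. This section continuously selects a line in each plane of $\mathbb R^4/p\cong\mathbb R^3$, so it is a line field on $S^2$. No such line field exists.

Suppose instead that $2\in\theta$. Then $m=1$, and the leaf through a flag is obtained by moving $F^1$ along $F^2$. Let $S^2$ now be the sphere of tangent directions at $p$, and send a direction to the forward end of the corresponding leaf. By Lemma 4.2, this defines a continuous map $f:S^2\to\partial\Gamma$. The leaves are properly convex, so $f(-u)\ne f(u)$ for all $u$. But $f$ lifts to a real-valued function $\tilde f$, and the odd function $\tilde f(u)-\tilde f(-u)$ has a zero. This is a contradiction.

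**Case 5.** *$d=4$, $\kappa\ge3$ and $m=1$.*

Here $|\theta|\ge2$, since $\kappa=2$ for $\mathbb{RP}^3$ and its dual. By Prop. 3.7 and (2.1), $\Omega=\Omega_I$ is dense in $X$. The leaves lie in the level sets of the map that forgets $F^k$. These level sets are projective subspaces of dimension $1$ or $2$.

Suppose they have dimension $1$. Then distinct lines of index $k$ are disjoint. The forward endpoint of a leaf in a line $L$ is the unique point of $L\cap K_{e^+}$, so it varies continuously by Lemma 4.2. A transversal, which has dimension $\dim X-1$, therefore injects continuously into $K$. This contradicts (2.1).

Suppose they have dimension $2$. Up to duality they are the planes $P_p=\{F\mid F^1=p\}$. By density, we can choose $p\in\Omega^1$ such that $P_p$ meets $\Omega$. For every $x$ but one we have $p\notin\xi^3(x)$, so some full flag starting with $p$ is transverse to $\xi(x)$. For these $x$, Lemma 3.3(2) gives $K_x\cap P_p=\emptyset$. So $P_p$ meets at most one fiber, and it cannot contain a properly convex leaf. This contradiction completes the proof. ∎

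*Proof of Cor. D.* Suppose a finite cover $M'$ of $M_\rho$ has such a foliation. Pull it back to $Z=M'\times_{M_\rho}\Omega_I$, which is a finite covering of $\Omega_I$ with a $\Gamma$-action. The leaves are complete for a metric lifted from the compact manifold $M_\rho$. So they develop onto properly embedded domains in $\Omega_I$.

By Prop. C the leaves have dimension one. Unit-speed motion along oriented leaves is then a flow with distinct ends on a double cover of $Z$. This contradicts Thm. B. ∎

## Appendix A. Proof of the Smallest Codimension Lemma

*Proof of Lemma 3.6.* Since $I$ is balanced, $\kappa$ is the least length of an element $u\notin I$. For such $u$ we have $w_0u\in I$, and so $u\not\le w_0u$.

Apply the tableau criterion for the Bruhat order. It gives $k\leq d-1$ such that the increasing rearrangement $s_1<\dots<s_k$ of $u(1),\dots,u(k)$ satisfies $s_r+s_{r'}\ge d+2$ for some $r\le r'$ with $r+r'=k+1$.

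Put $\mu_i=s_i-i$, so that $0\le\mu_1\le\dots\le\mu_k\le d-k$. The sum $|\mu|$ counts the inversions of $u$ between the first $k$ places and the rest. So $|\mu|\le\ell(u)$, with equality only if $u$ is increasing on both blocks. We have $\mu_r+\mu_{r'}\ge d-k+1$, and hence $\mu_r\ge1$. There are two possibilities.

- If $r<r'$, then $2r\le k\le d-1$, and
$$|\mu|\ge(d-k+1)+(k-r-1)=d-r\ge(d+1)/2.$$
- If $r=r'$, then $k=2r-1$ and $\mu_r\ge d/2+1-r$, and
$$|\mu|\ge r\mu_r\ge r+\mu_r-1\ge d/2.$$

Thus $\kappa\ge d/2$.

Now let $(d,\kappa)$ be $(4,2)$, $(5,3)$ or $(6,3)$, and let $\ell(u)=\kappa$. The inequalities leave only the following options.

- With $r<r'$: $d=5$ and $\mu=(0,1,1,1)$.
- With $r=r'=1$: $\mu=(\kappa)$.
- With $r=r'=2$: $d=4$ and $\mu=(0,1,1)$.
- With $r=r'=3$: $d=6$ and $\mu=(0,0,1,1,1)$.

In each case $|\mu|=\ell(u)$. So $u$ is either the shortest permutation $u_1$ with $u_1(1)=\kappa+1$, or the shortest permutation $u_2$ with $u_2(d)=d-\kappa$. Duality exchanges $u_1$ and $u_2$.

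The element $w_0u_1$ is the largest element of $I_1$, so $u_1\notin I$ implies $I\supset I_1$. Likewise, $u_2\notin I$ implies $I\supset\{w\mid w(d)\ge\kappa+1\}$. These inclusions cannot both hold. If they did, a permutation with $w(1)=1$ and $w(d)=2$ would have both $w$ and $w_0w$ in $I$.

So, up to duality, $I\supset I_1$ and $w_0u_1$ is the only element of $I$ of colength $\kappa$. Its first two values are $d-\kappa$ and $d$. Exchanging them gives an element of colength $\kappa-1$, which is not in $I$. Therefore $1\in\theta$. Finally, if $d=4$, then $I_1$ is half of $S_4$, so $I=I_1$. ∎
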